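\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Optimal Extended Product Codes and Their Field Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An Extended Product (EPC) code is an $m\times n$ product code, with $v$ parities per column and $h$ per row, to which $g$ extra parities are added. Blaum and Hetzler bounded its minimum distance and attained the bound for $v=h=1$ over fields of size exponential in $mn$. Here the bound is attained for all parameters over every field of size at least $(mn)^{16\sqrt{g+1}+4}$, and explicitly over a field of size $\max\{m,n\}^{O(g)}$. For square arrays with $v=h\geq 21g$, a field of size $O(n^6)$ is shown to suffice, so the number of extra parities may grow linearly with $n$. Size $n^2$ suffices if, moreover, $g+1$ is a square or a product of consecutive integers and $h\geq 32g\log_2 n$.
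\end{abstract}

\section{Introduction}

Erasure codes for storage often combine two kinds of parities. Local parities repair common failures cheaply, and global parities guard against the rare larger ones. In a product code each symbol has two local groups, its row and its column, a feature also used in data availability sampling~\cite{bst}. The minimum distance of a product code is small for its redundancy, and global parities are the natural remedy.

Following Blaum and Hetzler~\cite{bh}, an Extended Product (EPC) code $EP(m,v;n,h;g)$ is a subcode of codimension $g$ in the product of an $[m,m-v]$ column code and an $[n,n-h]$ row code. They proved an upper bound on its minimum distance, called a code {\em optimal} if it meets the bound, and conjectured that optimal codes exist for all parameters. The case $v=0$ is that of locally recoverable codes, for which optimal constructions with linear field size are known~\cite{tb}. We consider $v,h\geq 1$.

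For $v=h=1$ and any $g$, the optimal codes of~\cite{bh} have symbols of about $g^2mn/2$ bits. Wang and Zhang~\cite{wz,wz2} had treated square arrays with $v=h=1$, also over exponentially large fields. The maximally recoverable codes of~\cite{bdg}, again for $v=h=1$, have field size $O(mn)^{m+g-2}$. Small fields were obtained in~\cite{bh} for $v=h=1$, $g=2$, and for $v\leq h$, $g\leq\lceil (h-v+1)/(v+1)\rceil$. More recently, Berman, Shany and Tamo~\cite{bst} gave explicit codes with $m=n$, $v=h$ and field size linear in $n^2$. They proved them optimal for $g\leq 2$ and for dimensions up to $2(n-h)-1$.

If the field size is ignored, the conjecture can be deduced from the literature. The bound equals the $(g+1)$-th generalized Hamming weight of a product of MDS codes~\cite{wy,s}. Gabidulin precoding as in~\cite{hpyw} attains it with field size about $\max\{m,n\}^{(m-v)(n-h)}$, and the method of~\cite{ghjy} replaces this exponent by one proportional to the distance. We therefore regard the field size as the real problem.

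Our first main result, Theorem~\ref{general}, gives optimal codes for all parameters with field size $(mn)^{O(\sqrt g)}$. The exponent does not depend on $v$ and $h$, and it is sublinear in $g$, which the constructions above do not achieve even for $v=h=1$. Theorem~\ref{explicit} is an explicit version with exponent $O(g)$. Our second main result, Theorem~\ref{poly}, gives field size $O(n^6)$ for $m=n$, $v=h$ and every $g\leq h/21$. When $g+1$ is a square or a product of consecutive integers, we obtain polynomial size for all such $g$ if $h/n$ is bounded below (Theorem~\ref{corner}), and size $n^2$ for $g\leq h/(32\log_2n)$ (Theorem~\ref{linear}). All constructions except that of Theorem~\ref{explicit} are randomized. We do not obtain polynomial field size for all parameters.

Section~\ref{all} describes the low-weight words of a product of Reed-Solomon (RS) codes and derives the results for arbitrary parameters. Section~\ref{small} treats the case $v=h$. Section~\ref{conclusions} lists what remains open.

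\section{Optimal EPC Codes for Arbitrary Parameters}
\label{all}

Subsection~\ref{defs} restates the bound, and Subsection~\ref{low} studies the words that the extra parities must remove. The two constructions follow in Subsections~\ref{expl} and~\ref{rand}.

\subsection{Definitions and the Upper Bound}
\label{defs}

Throughout, $1\leq v<m$, $1\leq h<n$ and $1\leq g<(m-v)(n-h)$. We write $N=mn$ and $G=g+1$. A pair of integers $(a,b)$ is {\em admissible} if $1\leq a\leq n-h$ and $1\leq b\leq m-v$. Put
\begin{equation}
\label{bound}
\mu=\min\{va+hb:\ (a,b)\mbox{ admissible},\ ab\geq G\},\qquad d^*=vh+G+\mu .
\end{equation}
The bound of~\cite[Section III-A]{bh} says that every $EP(m,v;n,h;g)$ code has minimum distance at most $d^*$. Indeed, the quantity $d(v,h,g;a)$ minimized there equals $vh+G+va+h\lceil G/a\rceil$.

Let $\F=GF(q)$, and let $\cP(b,a)$ be the space of polynomials in $\F[x,y]$ with $\deg_x<b$ and $\deg_y<a$. Take $X,Y\subseteq\F$ with $|X|=m$ and $|Y|=n$. Evaluating $\cP(m-v,n-h)$ on $X\times Y$ gives a product of RS codes, with rows indexed by $X$ and columns by $Y$. We identify its words with polynomials.

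\begin{definition}
A non-zero word $f$ of the product code is {\em light} if its weight is less than $d^*$. Let $I$ and $J$ be the sets of its non-zero rows and columns, and write $|I|=v+b$, $|J|=h+a$. Each zero row or column gives a linear factor of $f$, so $(a,b)$ is admissible and
$$
f=\Lambda P,\qquad \Lambda=\prod_{\xi\in X\setminus I}(x-\xi)\prod_{\eta\in Y\setminus J}(y-\eta),\qquad P\in\cP(b,a).
$$
We call $(a,b)$ the {\em shape} of $f$ and $P$ its {\em core}. We denote by $V(f)$ the space of polynomials in $\cP(b,a)$ that vanish at all zeros of $P$ in $I\times J$.
\end{definition}

The words whose support lies in that of $f$ form the space $\Lambda V(f)$. Since $d^*$ increases strictly with $g$, any $g$ linear conditions that together exclude all light words are independent, and they define an optimal code. This is how we prove optimality in every case.

\subsection{Light Words of a Product Code}
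\label{low}

The generalized weights bound the support of a subcode in terms of its dimension. The next lemma also accounts for the number of rows and columns that the support meets. Its proof uses a minimal basis in the sense of Forney~\cite{f}.

\begin{lemma}
\label{support}
Let $f$ be a light word of shape $(a,b)$, let $k=\dim V(f)$ and let $s=G-k$. Then $1\leq s\leq g$, and there are positive integers $a'\leq a$ and $b'\leq b$ such that
\begin{equation}
\label{key}
a'b'\geq k,\qquad va'+hb\leq\mu+s-1,\qquad va+hb'\leq \mu+s-1 .
\end{equation}
\end{lemma}

\pf Write $V=V(f)$. Let $a'$ and $b'$ be the dimensions of the spans of $V$ over $\F(x)$ and over $\F(y)$, respectively. Clearly $a'\leq a$ and $b'\leq b$.

In a fixed monomial order, the members of $V$ have $k$ different leading monomials. Polynomials whose leading monomials have distinct $y$-exponents are independent over $\F(x)$, since multiplying by a non-zero element of $\F[x]$ preserves that exponent. Hence at most $a'$ different $y$-exponents occur. Likewise at most $b'$ different $x$-exponents occur, so $k\leq a'b'$.

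Let $V_\delta$ consist of the members of $V$ with $\deg_x\leq\delta$, and let $\rho_\delta$ be its rank over $\F(x)$. Members of $V_\delta$ whose coefficients of $x^\delta$ are independent over $\F$ are independent over $\F(x)$. Thus $\dim V_\delta-\dim V_{\delta-1}\leq\rho_\delta$. Choose $Q_1,\ldots,Q_{a'}\in V$, independent over $\F(x)$, so that for each $\delta$ the first $\rho_\delta$ of them lie in $V_\delta$. Then
$$
\sum_{l=1}^{a'}(b-\deg_xQ_l)\;\geq\;\sum_{\delta=0}^{b-1}\rho_\delta\;\geq\;k .
$$
Expanding the $Q_l$ in powers of $y$ gives an $a'\times a$ matrix over $\F[x]$. It has a non-zero $a'\times a'$ minor, of degree at most $a'b-k$.

For $\xi\in I$, let $r_\xi=\dim\{Q(\xi,y):Q\in V\}$, which is positive since $P\in V$. The matrix has rank at most $r_\xi$ at $x=\xi$, so the minor vanishes there to order at least $a'-r_\xi$. Therefore $\sum_{\xi\in I}(a'-r_\xi)\leq a'b-k$, that is, $\sum_{\xi\in I}r_\xi\geq k+va'$.

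A space of dimension $r_\xi$ of polynomials of degree less than $a$ has at most $a-r_\xi$ common zeros. So row $\xi$ of $f$ has weight at least $h+r_\xi$. Summing over $I$,
$$
vh+G+\mu-1\;\geq\;{\rm wt}(f)\;\geq\;h(v+b)+k+va' .
$$
This is the second inequality in~(\ref{key}), and the third is symmetric. If $s\leq0$, then $a'b\geq G$ and $va'+hb<\mu$, contradicting~(\ref{bound}). Finally, $s\leq g$ because $k\geq1$.
\eop

By~(\ref{key}), the shape of a light word satisfies $a\leq\alpha$ and $b\leq\beta$, where
$$
\alpha=\min\left\{n-h,\left\lfloor\frac{\mu+g-h}{v}\right\rfloor\right\},\qquad
\beta=\min\left\{m-v,\left\lfloor\frac{\mu+g-v}{h}\right\rfloor\right\}.
$$

\begin{lemma}
\label{dichotomy}
Either $\alpha\beta<16G$ or $d^*\leq4G$.
\end{lemma}

\pf If $\alpha\geq G$, then $(G,1)$ is admissible, so $\mu\leq vG+h$ and $\alpha\leq G+g$. Hence $\alpha<2G$ in every case, and likewise $\beta<2G$.

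Suppose that $\alpha\beta\geq16G$. Then $\alpha,\beta\geq9$, so $\lceil\alpha/4\rceil\leq\alpha/3$ and $\lceil\beta/4\rceil\leq\beta/3$. These two ceilings form an admissible pair with product at least $G$, whence
$$3\mu\leq v\alpha+h\beta\leq2\mu+2g.$$
Thus $\mu\leq2g$, and $v\alpha$ and $h\beta$ are at most $3g$. It follows that $vh\leq9g^2/(16G)<G$ and $d^*\leq4G$.
\eop

\subsection{An Explicit Construction}
\label{expl}

We take as extra parities the Frobenius twists of a single parity, as in~\cite{ghjy,hpyw}. The second case of the proof is essentially the method of~\cite{ghjy}. The uniform bound on the extension degree comes from Lemma~\ref{dichotomy}.

\begin{theorem}
\label{explicit}
Let $q_0\geq\max\{m,n\}$ be a prime power. Let $D$ be an even integer with $D>\alpha\beta$ or $D\geq2(d^*-1)$; the value $D=16(g+1)$ is always allowed. Then there is an explicit optimal $EP(m,v;n,h;g)$ code over $GF(q_0^D)$.
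\end{theorem}

\pf Take $X,Y\subseteq GF(q_0)$ and an element $\gamma$ of degree $D$ over $GF(q_0)$. We first find $\theta_p\in GF(q_0^D)$, for $p\in X\times Y$, such that $\phi(f)=\sum_p\theta_pf(p)$ is non-zero for every light word $f$ over $GF(q_0)$.

If $D>\alpha\beta$, let $\phi(f)=f(\gamma,\gamma^\beta)$, which has this form by interpolation. Neither $\gamma$ nor $\gamma^\beta$ lies in $GF(q_0)$, so $\Lambda(\gamma,\gamma^\beta)\neq0$. Also $P(x,x^\beta)$ is a non-zero polynomial of degree less than $\alpha\beta$, so $P(\gamma,\gamma^\beta)\neq0$.

If $D\geq2(d^*-1)$, let $\theta_p=1/(\gamma-u_p)$ with distinct $u_p\in GF(q_0^2)$. The rational function $\sum_pf(p)/(x-u_p)$ has a non-zero numerator of degree at most $d^*-2$, while $\gamma$ has degree $D/2$ over $GF(q_0^2)$. So again $\phi(f)\neq0$.

Now impose the parities $\sum_p\theta_p^{q_0^l}f(p)=0$ for $0\leq l<g$. Let $f$ be a light word over $GF(q_0^D)$. The space $\Lambda V(f)$ is defined over $GF(q_0)$, so it has a basis $f_1,\ldots,f_k$ over that field, with $k\leq g$ by Lemma~\ref{support}. All its non-zero words are light, so the $\phi(f_i)$ are independent over $GF(q_0)$. The Moore matrix $(\phi(f_i)^{q_0^l})$ then has rank $k$, and $f$ violates one of the parities.
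\eop

\begin{example}
For $EP(4,1;9,1;3)$ we have $d^*=9$. Taking $q_0=D=16$ gives $GF(2^{64})$, where~\cite{bh} uses $GF(2^{206})$. For $EP(512,256;512,256;8)$ we have $d^*=259^2$ and $\alpha=\beta=5$. Taking $q_0=512$ and $D=26$ gives $GF(2^{234})$, where Gabidulin precoding uses $GF(2^{589824})$.
\end{example}

\subsection{Extra Parities from Random Points}
\label{rand}

Let $Z$ be a list of $g$ points of $(\F\setminus X)\times(\F\setminus Y)$, and let $\mathcal C(Z)$ consist of the words that vanish on $Z$. The factor $\Lambda$ has no zero in $Z$, so only the core of a word matters. This lets us count the spaces $V(f)$ instead of the far more numerous supports.

\begin{lemma}
\label{count}
For $1\leq s\leq g$, light words give at most $N^{16s\sqrt G+1}$ different spaces $V(f)$ of dimension $G-s$.
\end{lemma}

\pf Let $k=G-s$. The space $V(f)$ is determined by the shape, which has at most $N$ values, together with $ab-k$ points of $X\times Y$. It is also determined by the support of $f$, which has at most $N^{d^*}$ values. If $s>\sqrt G$, one of these two descriptions gives the claim by Lemma~\ref{dichotomy}.

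Let $s\leq\sqrt G$. It suffices to prove $ab-k\leq16s\sqrt G$. Of the pairs $(a',b)$ and $(a,b')$, take the one with the larger product, and call that product $\Pi$. Subtract $s$ from the larger entry of the pair. By~(\ref{bound}) and~(\ref{key}), the new product is less than $G$. Hence $\Pi<G+s\sqrt\Pi$, which gives $\sqrt\Pi<1.62\sqrt G$. As $G\geq2$,
$$
\Delta:=\Pi-k<s(1+1.62\sqrt G)\leq2.33\,s\sqrt G .
$$
Also $k\geq G/2$, since $s$ is an integer. Finally, $ab=(a'b)(ab')/(a'b')\leq\Pi^2/k$, so
$$
ab-k\;\leq\;2\Delta+\Delta^2/k\;\leq\;4.66\,s\sqrt G+10.86\,s^2\;\leq\;16s\sqrt G .
$$
\eop

The next lemma exposes the random points one at a time and counts the steps at which a dimension fails to drop. This type of argument comes from the study of randomly punctured RS codes~\cite{gz,agl}.

\begin{lemma}
\label{points}
Let $\rho\geq0$, and suppose that for each $s$ light words give at most $N^{\rho s+1}$ spaces $V(f)$ of dimension $G-s$. Let $q\geq N^{\rho+4}$, and choose the points of $Z$ independently and uniformly. Then $\mathcal C(Z)$ is optimal with probability at least $2/3$.
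\end{lemma}

\pf A fixed non-zero member of $\cP(m-v,n-h)$ vanishes at a random point with probability at most $(m+n-4)/(q/2)\leq N/q$.

Fix a space $V=V(f)$ of dimension $G-s$, and let $U_l\subseteq V$ be the subspace vanishing at the first $l$ points. If $U_g\neq0$, the dimension drops at most $g-s$ times, so $U_l=U_{l-1}\neq0$ for at least $s$ values of $l$. Given the earlier points, each such event has probability at most $N/q$. Hence
$$\Pr[U_g\neq0]\leq\binom gs(N/q)^s\leq(N^2/q)^s.$$
The core of a light word $f\in\mathcal C(Z)$ is a non-zero member of $V(f)$ vanishing on $Z$. By Lemma~\ref{support}, such a word exists with probability at most $\sum_{s\geq1}(N^{\rho+3}/q)^s\leq\sum_{s\geq1}N^{-s}\leq1/3$.
\eop

Lemmas~\ref{count} and~\ref{points} together prove the first main result.

\begin{theorem}
\label{general}
For all $m,v,n,h,g$ and every prime power
$$q\;\geq\;(mn)^{16\sqrt{g+1}+4},$$
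there is an optimal $EP(m,v;n,h;g)$ code over $GF(q)$. For any $X$ and $Y$, the code $\mathcal C(Z)$ with random $Z$ is optimal with probability at least $2/3$.
\end{theorem}

In particular, symbols of $O(\sqrt N\log N)$ bits suffice at every rate.

\section{Optimal EPC Codes over Fields of Polynomial Size}
\label{small}

Subsection~\ref{quarter} treats special values of $g$. Subsection~\ref{pencil} builds the extra parities needed for the other values, and Subsection~\ref{polysec} proves the second main result.

In this section $v=h$, $m\leq n$ and $G\leq(m-h)^2$. The last condition is automatic when $m=n$. Put
$$
\sigma=\lceil2\sqrt G\,\rceil,\qquad g_0=\lfloor(\sigma-1)^2/4\rfloor,\qquad e=\lfloor\sigma^2/4\rfloor-G .
$$
Then $3\leq\sigma\leq2(m-h)$, $g_0\leq g$ and $e\geq0$. The pair $(\lceil\sigma/2\rceil,\lfloor\sigma/2\rfloor)$ attains the minimum in~(\ref{bound}), so $\mu=h\sigma$. The number $\zeta$ of zeros in $I\times J$ of the core of a light word therefore satisfies
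\begin{equation}
\label{zeros}
\zeta\;\geq\;(h+a)(h+b)-d^*+1\;=\;ab-g+h(a+b-\sigma).
\end{equation}

\subsection{Squares and Products of Consecutive Integers}
\label{quarter}

The condition $e=0$ means that $g+1$ is a square or a product of two consecutive integers.

\begin{theorem}
\label{corner}
There is an optimal $EP(m,h;n,h;g)$ code over every field of size at least $N^{4e+5+(1+m/h)^2}$.
\end{theorem}

\pf In the notation of Lemma~\ref{support}, let $T=\sigma+s/h$. By~(\ref{key}), $a'+b$ and $a+b'$ are at most $T$, and $a'+b'\geq2\sqrt k$. Thus $T\geq2\sqrt k$ and $a+b\leq2T-2\sqrt k$, so
$$
ab-k\;\leq\;T^2-2T\sqrt k\;\leq\;T^2-4k\;=\;(\sigma^2-4G)+4s+\frac{2\sigma s}{h}+\frac{s^2}{h^2}.
$$
Here $\sigma^2-4G\leq4e+1$ and $s\leq\sigma^2/4$. The right side is thus at most $s(4e+1+(2+\sigma/(2h))^2)$, and $2+\sigma/(2h)\leq1+m/h$. Count the spaces as in Lemma~\ref{count}, and apply Lemma~\ref{points} with $\rho=4e+1+(1+m/h)^2$.
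\eop

\begin{example}
If $h\geq m/2$, a field of size $N^{14}$ suffices for all $g=1,3,5,8,11,15,\ldots$, up to $(m-h)^2-1$.
\end{example}

When $h$ is large compared with $g$, we can fix the extra parities and choose the rows at random instead. For a subspace $W\subseteq\F[x,y]$, write $W(b,a)=W\cap\cP(b,a)$.

\begin{lemma}
\label{rows}
Let $Y\subseteq GF(q_0)\subseteq\F$, and suppose that $W(b,a)=0$ whenever $a+b<\sigma$. Let $c\geq2$ be an integer such that
\begin{equation}
\label{cond}
h\geq(8c-3)g\qquad\mbox{and}\qquad100\,(12n^2/c)^c\leq q_0^{\,c-1}.
\end{equation}
Choose $\xi_1,\ldots,\xi_{4n}\in GF(q_0)$ independently and uniformly. With probability at least $0.99$, for every set $X$ of $m$ distinct values among the $\xi_i$, every light word with core in $W$ has $a+b=\sigma$.
\end{lemma}

\pf Since $g<h$, (\ref{key}) shows that light words have $a,b<\sigma$. Fix such a pair with $t=a+b-\sigma\geq1$, and put $\ell=c(t+1)b$. As $W(b,a-t-1)=0$, we have $\dim W(b,a)\leq(t+1)b$.

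Consider the event that there are $i_1<\cdots<i_\ell$, $\eta_1,\ldots,\eta_\ell\in Y$ and $P\in W(b,a)$ such that, for every $l$, $P(x,\eta_l)$ is a non-zero polynomial vanishing at $\xi_{i_l}$. Fix the $i_l$ and $\eta_l$, and impose the conditions of vanishing at $(\xi_{i_l},\eta_l)$ on $W(b,a)$ one at a time. If $P$ exists, there are at least $(c-1)(t+1)b$ steps at which the current space vanishes at $(\xi_{i_l},\eta_l)$ but not identically on the line $y=\eta_l$. Given the earlier steps, this has probability at most $b/q_0$. Using $\binom{4n}{\ell}\leq(12n/\ell)^\ell$, $\ell\geq2cb$ and~(\ref{cond}), the event has probability at most
$$
\binom{4n}{\ell}n^\ell\,2^\ell\left(\frac b{q_0}\right)^{(c-1)(t+1)b}
\leq\left[\left(\frac{12n^2}{cb}\right)^{c}\left(\frac b{q_0}\right)^{c-1}\right]^{(t+1)b}\leq100^{-(t+1)b}.
$$
The sum over all $t,b\geq1$ is less than $0.01$.

Suppose that none of these events occurs, and that a light word with $t\geq1$ has its core $P$ in $W$. Note that $a\geq2$. Fewer than $\ell$ rows of $I\times J$ contain a zero of $P$, and each contains at most $a-1$. So $\zeta<\ell(a-1)$. Since $b(a-1)\leq(\sigma-1)^2-1\leq4g$, (\ref{zeros}) gives
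$$
th\;<\;g+(c(t+1)-1)\,b(a-1)\;\leq\;(4c(t+1)-3)\,g\;\leq\;(8c-3)\,tg,
$$
contradicting~(\ref{cond}).
\eop

In both applications of the lemma we call certain indices $i$ {\em good}, and each index fails to be good with probability at most $1/8$. By Markov's inequality, at least $2n$ indices are then good with probability at least $3/4$. We assume that this and the conclusion of the lemma both hold, which happens with probability more than $2/3$.

\begin{theorem}
\label{linear}
If $e=0$ and $h\geq32g\log_2n$, there is an optimal $EP(m,h;n,h;g)$ code over every field of size $q\geq n^2$.
\end{theorem}

\pf The hypotheses give $n>256g$ and $\sigma^2\leq9g$. Put $q_0=q$ and $c=\lceil3\log_2n\rceil$. Then $c\geq24$, so $(12/c)^c\leq n^{-3}$ and~(\ref{cond}) holds.

Let $\omega$ be primitive in $\F$, let $Z=\{(\omega^l,\omega^{\sigma l}):0\leq l<g\}$, and let $W$ consist of the polynomials vanishing on $Z$. For $a,b\leq\sigma$, the values on $Z$ of the monomials $x^iy^j\in\cP(b,a)$ form a Vandermonde matrix with distinct nodes $\omega^{i+\sigma j}$. Hence $\dim W(b,a)=\max\{0,ab-g\}$. For $a+b\leq\sigma$ this is zero, except for the one or two pairs with $ab=G$. These have $a+b=\sigma$, and for each of them $W(b,a)$ is spanned by one polynomial. Let $Q$ be the product of these polynomials. It has degree less than $\sigma$ in each variable.

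Choose $Y$ to avoid the $y$-coordinates of $Z$ and the values $\eta$ for which $Q(x,\eta)$ is the zero polynomial. Call $i$ good if $\xi_i$ differs from the other $\xi_j$ and from the $x$-coordinates of $Z$, and $Q(\xi_i,\eta)\neq0$ for all $\eta\in Y$. This fails with probability at most $(4n+g+\sigma n)/n^2<1/8$. Form $X$ from $m$ good indices.

A light word of $\mathcal C(Z)$ has its core in $W$, so $a+b=\sigma$ by Lemma~\ref{rows}. Then $ab=G$ and the core divides $Q$. Thus $\zeta=0$, contradicting~(\ref{zeros}).
\eop

\subsection{Extra Parities from a Pencil of Curves of Genus One}
\label{pencil}

For $e>0$, each pair with $a+b=\sigma$ and $ab>g$ gives a shortened code of dimension at least $ab-g$, and optimality requires all these codes to be MDS at once. We obtain this by intersecting a curve with its Galois conjugate, a familiar tool for codes on surfaces (see, for instance,~\cite{c}). The use of norms below is modelled on skew and linearized RS codes~\cite{mp}. For intersection theory on surfaces we refer to~\cite[Chapter V]{h}.

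Let $\F=GF(q_0^2)$ with $q_0\geq11$. A bar denotes the map $z\mapsto z^{q_0}$, applied to coordinates and to coefficients. Take a primitive element $\omega$ of $\F$ and put
$$
z_1=\omega,\quad z_2=\omega^2,\quad z_3=\omega^3,\quad z_4=\omega^{-4}\bar\omega^{4},\qquad p_i=(z_i,\omega z_i).
$$
The eight points $p_i,\bar p_i$ are the {\em base points}. The products $\omega z_iz_j$ for $ij=12,13,23,14,24,34$ are $\omega^4$, $\omega^5$, $\omega^6$, $\omega^{-2}\bar\omega^4$, $\omega^{-1}\bar\omega^4$, $\bar\omega^4$. For $|i|,|j|\leq8$ we have $\omega^i\bar\omega^j=1$ only if $i=j=0$. Comparing exponents gives two facts.
\begin{enumerate}
\item[(i)] The base points have distinct $x$-coordinates and distinct $y$-coordinates. In particular, none of these coordinates is in $GF(q_0)$.
\item[(ii)] For $i<j$ and $k<l$, $\omega z_iz_j=\bar\omega\bar z_k\bar z_l$ if and only if $(i,j,k,l)$ is $(1,2,3,4)$ or $(3,4,1,2)$.
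\end{enumerate}

Let $A=y-\omega x$ and $B=xy+\gamma_1x+\gamma_2y+\omega^4$, where $\gamma_1,\gamma_2$ are determined by
$$
B(x,\omega x)=\omega(x-z_1)(x-z_2),\qquad B(x,\bar\omega x)=\bar\omega(x-\bar z_3)(x-\bar z_4).
$$
We regard $A,\bar A,B,\bar B$ as curves of bidegree $(1,1)$ in $\PP^1\times\PP^1$, over the algebraic closure. The base points on $A$ are $p_1,p_2,p_3,p_4$, and those on $\bar B$ are $\bar p_1,\bar p_2,p_3,p_4$. By~(i), all four curves are irreducible.

The curves $A\bar A$ and $B\bar B$ have intersection number $8$, so they meet exactly at the base points, transversally. Let $\mathcal S$ be the blow-up at these points, with exceptional curves $E_p$. The function
$$w=A\bar A/(B\bar B)$$
is a morphism $\mathcal S\to\PP^1$ defined over $GF(q_0)$. Its fibre $F_\lambda$ is isomorphic to the curve $A\bar A=\lambda B\bar B$, which has bidegree $(2,2)$ and arithmetic genus one. In divisors on $\mathcal S$, the letters $A,\bar A,B,\bar B$ denote strict transforms. Thus $F_0=A+\bar A$, $F_\infty=B+\bar B$, $A\cdot A=-2$ and $A\cdot\bar A=2$.

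\begin{lemma}
\label{fibres}
Let $\lambda\neq0,\infty$. Then $F_\lambda$ is reduced and irreducible. Two linearly equivalent effective Cartier divisors of degree $2$ on $F_\lambda$ that have a common point are equal.
\end{lemma}

\pf If the form $A\bar A-\lambda B\bar B$ factors, it has a factor $\Gamma$ of bidegree $(1,0)$, $(0,1)$ or $(1,1)$. This factor meets $A$ and $\bar A$ only at base points, and transversally. In the first two cases $\Gamma$ is a line through some $p_i$ and some $\bar p_j$, contrary to~(i). In the third case, after scaling,
$$\Gamma(x,\omega x)=\omega(x-z_i)(x-z_j),\qquad\Gamma(x,\bar\omega x)=\bar\omega(x-\bar z_k)(x-\bar z_l),$$
with $i<j$ and $k<l$. The constant terms agree, so~(ii) gives $\Gamma=B$ or $\Gamma=\bar B$. Neither divides $A\bar A$, a contradiction.

For the second claim, suppose that the divisors differ. Their difference is then the divisor of a non-constant function. If the common point is singular, it has multiplicity at least $2$, so both divisors have the same pull-back to the normalization, and the function is constant. If it is smooth, the function is a morphism of degree one onto $\PP^1$, hence an isomorphism, which is impossible in genus one.
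\eop

Let $\nu_i=\lfloor(\sigma+2-i)/4\rfloor$ for $1\leq i\leq4$. Checking the four residues of $\sigma$ modulo $4$ gives
\begin{equation}
\label{nu}
\nu_1+\nu_2+\nu_3+\nu_4=\sigma-2,\qquad \nu_1^2+\nu_2^2+\nu_3(\nu_3+1)+\nu_4(\nu_4+1)=g_0 .
\end{equation}
Set $\nu(p_i)=\nu_i$ for all $i$, $\nu(\bar p_i)=\nu_i-1$ for $i=1,2$, and $\nu(\bar p_i)=\nu_i$ for $i=3,4$. From now on, $W$ is the space of polynomials over $\F$ with multiplicity at least $\nu(p)$ at each base point $p$. The values $0$ and $-1$ impose nothing. By~(\ref{nu}), $W$ is defined by $\sum_p\nu(p)(\nu(p)+1)/2=g_0$ linear conditions.

\begin{lemma}
\label{mds}
If $a+b<\sigma$, then $W(b,a)=0$. If $a+b=\sigma$ and $0\neq P\in W(b,a)$, then on the zeros of $P$ in $GF(q_0)^2$ the function $w$ takes at most $ab-g_0-1$ values other than $0$ and $\infty$.
\end{lemma}

\pf Let $a+b=\sigma$ and $0\neq P\in W(b,a)$. Regard $P$ as a form of bidegree $(b-1,a-1)$. Let $C$ be the pull-back of its divisor to $\mathcal S$, minus $\sum_p\nu(p)E_p$. Both $C$ and its conjugate $\bar C$ are effective. By~(\ref{nu}),
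\begin{align*}
C\cdot F_\lambda=\bar C\cdot F_\lambda&=2(a+b-2)-\sum_p\nu(p)=2,\\
C\cdot\bar C&=2(a-1)(b-1)-\sum_p\nu(p)\nu(\bar p)=2(ab-g_0-1).
\end{align*}
Consider the function $\psi=\bar PA/(P\bar B)$. By the choice of $\nu$, the exceptional curves cancel in its divisor, leaving
\begin{equation}
\label{psi}
{\rm div}\,\psi=\bar C-C+A-\bar B .
\end{equation}
Write $C$ as a sum of $j$ whole fibres and an effective divisor $C'$ that contains no whole fibre. Let $\lambda\neq0,\infty$. By~(\ref{psi}), $C'$ and $\bar C'$ cut linearly equivalent divisors of degree $2$ on $F_\lambda$. By Lemma~\ref{fibres},
\begin{equation}
\label{same}
\mbox{if $C'$ and $\bar C'$ meet on $F_\lambda$, they cut the same divisor on $F_\lambda$.}
\end{equation}

We claim that $C'$ and $\bar C'$ have no common component. A common component inside a fibre would be one of $A,\bar A,B,\bar B$. Then $C'$ would also contain its conjugate, and hence a whole fibre.

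Any other common component meets every fibre, so~(\ref{same}) applies to all $\lambda\neq0,\infty$. Distinct irreducible curves meet on only finitely many fibres. It follows that each curve not inside a fibre has the same multiplicity in $C$ and in $\bar C$, and ${\rm div}\,\psi$ is supported on fibres. Let $u$ and $u'$ be the multiplicities of $A$ and $\bar A$ in $C$. Their multiplicities in ${\rm div}\,\psi$ are $u'-u+1$ and $u-u'$. Therefore
$$
0={\rm div}\,\psi\cdot A=-2(u'-u+1)+2(u-u')=4(u-u')-2,
$$
which is impossible. This proves the claim.

Now let $P$ vanish at a point of $GF(q_0)^2$ where $w=\lambda\neq0,\infty$. Then $\lambda\in GF(q_0)$, and $\bar P$ vanishes at the same point. At most $j$ such fibres $F_\lambda$ are contained in $C$. On each of the others, $C'$ and $\bar C'$ meet, so by~(\ref{same}) their intersection there has length at least $2$. Since $C'\cdot\bar C'=C\cdot\bar C-4j$, the number of values $\lambda$ is at most
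$$
j+\tfrac12\,C'\cdot\bar C'\;=\;ab-g_0-1-j .
$$

Finally, suppose that $a+b<\sigma$ and $0\neq P\in W(b,a)$. Apply the above to $P$ as a member of $W(\sigma-a,a)$. The line $x=\infty$ lies in no fibre and is then a component of both $C'$ and $\bar C'$, contradicting the claim.
\eop

\subsection{Optimal Codes with Linearly Many Extra Parities}
\label{polysec}

\begin{theorem}
\label{poly}
Let $h<m\leq n$, $g<(m-h)^2$ and $h\geq21g$. For every prime power $q_0\geq80n^3$, there is an optimal $EP(m,h;n,h;g)$ code over $GF(q_0^2)$.
\end{theorem}

\pf Take $W$ and $w$ from Subsection~\ref{pencil}. By Lemma~\ref{mds}, Lemma~\ref{rows} applies with $c=3$. Fix $Y\subseteq GF(q_0)$ and one further element $\eta_0\in GF(q_0)\setminus Y$, and put $Y^+=Y\cup\{\eta_0\}$. Call $i$ good if, for each $\eta\in Y^+$, the value $w(\xi_i,\eta)$ differs from $0$, from $\infty$, and from $w(\xi_{i'},\eta')$ for all $(i',\eta')\neq(i,\eta)$ with $\eta'\in Y^+$.

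For $\eta\in GF(q_0)$, the line $y=\eta$ contains no base point. So $w(x,\eta)$ is a rational function of degree $2$, with zeros $\eta/\omega$ and $\eta/\bar\omega$. The sum of these zeros determines $\eta$, because $\bar\omega\neq-\omega$. Hence $w(x,\eta)=w(x,\eta')$ has at most four solutions when $\eta\neq\eta'$. As $n\geq22$, an index fails to be good with probability at most
$$
\frac{4(n+1)+2n(n+1)+2(4n-1)(n+1)^2}{q_0}\;\leq\;\frac{8(n+1)^3}{80n^3}\;<\;\frac18 .
$$

Form $X$ from $m$ good indices. Let $Z$ consist of the points $(\xi_i,\eta_0)$ for $g-g_0<n$ further good indices. Then $w$ is injective on $(X\times Y)\cup Z$ and avoids $0$ and $\infty$ there. The code consists of the words that lie in $W$ and vanish on $Z$. These are $g$ linear conditions.

Suppose that the code contains a light word $f=\Lambda P$. The factor $\Lambda$ does not vanish on $Z$, nor, by~(i), at a base point. So $P$ lies in $W$ and vanishes on $Z$. By Lemma~\ref{rows}, $a+b=\sigma$. By~(\ref{zeros}), $P$ has at least $(ab-g)+(g-g_0)=ab-g_0$ zeros in $(X\times Y)\cup Z$. This contradicts Lemma~\ref{mds}.
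\eop

\begin{example}
Consider the product of two $[512,256]$ RS codes, which has minimum distance $66049$. With $q_0=2^{34}$, Theorem~\ref{poly} gives optimal codes over $GF(2^{68})$ for every $g\leq12$. For $g=12$ we have $\sigma=8$ and $g_0=12$. The extra parities require a double zero at $p_1$ and at $p_2$ and a zero at each of the other six base points. The minimum distance is $67597$.
\end{example}

When $h$ is proportional to $n$, the size $O(n^6)$ cannot be lowered below order $n^2$. If $e>0$, the words of an optimal code supported on $h+\lfloor\sigma/2\rfloor$ fixed rows and $h+\lceil\sigma/2\rceil$ fixed columns form a code of length $d^*+e$ and dimension at least $e+1\geq2$. This code is MDS with distance $d^*$, which forces $q\geq d^*>h^2$~\cite[Chapter 11]{ms}.

\section{Conclusions}
\label{conclusions}

The Blaum--Hetzler bound is attained for all parameters by subcodes of RS product codes over fields of size $(mn)^{O(\sqrt g)}$, and explicitly over fields of size $\max\{m,n\}^{O(g)}$. For square arrays with $v=h$, polynomial field size suffices for every $g\leq h/21$. It remains open whether polynomial size suffices for all parameters, even when $v=h=1$, and whether the randomized constructions can be made explicit over fields of comparable size.

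\end{document}
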